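\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}

\title{Galton-Watson Probabilities Beyond First Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textsc{Abstract}

\smallskip
\emph{Let $f_A(c)$ be the probability that the Galton-Watson tree with $Poisson(c)$ offspring satisfies a sentence $A$. For first order $A$ this function is smooth (Podder and Spencer) and indeed analytic (Peres and Swan). We prove that it is still analytic when $A$ may use the ancestor relation and quantify over finite chains. For an arbitrary monadic second order sentence we prove that $f_A$ has only finitely many critical points, each with rational exponents, and that a zero-one law holds as $c\to\infty$. We also determine exactly which functions arise: on a compact supercritical interval, the probabilities of monadic sentences given survival are precisely the $[0,1]$-valued functions definable in the real field with restricted exponentiation.}
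\end{center}

\section{Introduction}

Let $T=T_c$ be the Galton-Watson tree whose offspring law is Poisson with mean $c>0$. Trees are locally finite, have a root $R$, and carry no order on siblings. Let $\theta=\theta(c)$ be the probability that $T_c$ is infinite. For a property $A$ put
\[
f_A(c)=\Pr[T_c\models A],\qquad g_A(c)=\Pr[T_c\models A\mid T_c\text{ is infinite}]\quad(c>1).
\]
We call $c_0>0$ \emph{critical} for $A$ if $f_A$ is not real analytic in any neighborhood of $c_0$.

We consider three languages, each contained in the next. The \emph{first order} language has the root, equality and the parent relation, and quantifies over vertices. The \emph{chain} language adds the ancestor relation and quantifiers over finite chains, that is, finite sets linearly ordered by ancestry. (This is the weak form of the chain logic of Thomas \cite{Th}.) The \emph{monadic} language quantifies over arbitrary sets of vertices.

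\begin{example}
Let $A$ say that there is a leaf none of whose ancestors has exactly one child. This is a chain sentence, and $x=f_A(c)$ satisfies $x=e^{-c}+1-e^{-cx}-cxe^{-c}$. For $c>1$ it is not even almost surely equivalent to a first order sentence. Indeed, given survival, a first order sentence is almost surely decided by a bounded number of generations \cite{PS1}, and $A$ is not.
\end{example}

Podder and Spencer \cite{PS2} proved by a contraction argument that $f_A$ is $C^\infty$ for first order $A$, and proposed the study of monadic sentences. Peres and Swan \cite{PSw} improved $C^\infty$ to analytic, for first order and more generally for rapidly determined properties. Monadic sentences can have critical points: survival has one at $c=1$, and the probability of containing a complete binary tree at the root jumps near $c=3.35$. Recursive properties of this kind are studied in \cite{JPS,J}, and questions of expressibility in \cite{HLPS}. For the binary tree with uniformly random labels, Niwi\'nski, Parys and Skrzypczak \cite{NPS} proved that the probability of any monadic sentence is a computable algebraic number.

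Our first result extends the theorem of \cite{PS2} and its analytic form in \cite{PSw}.

\begin{theorem}\label{chain}
For every chain sentence $A$, the function $f_A$ is real analytic on $(0,\infty)$.
\end{theorem}

Neither restriction on the sets can be dropped. With arbitrary chains, or with arbitrary finite sets, one can say that $T$ is infinite. To describe what happens then, we need a notion from the model theory of the reals.

\begin{defn}
A set in $\R^n$, a function or a number is \emph{definable} if it is defined by a first order formula, without parameters, in the structure $(\R,0,1,+,\cdot,<,\exp|_{[0,1]})$.
\end{defn}

\begin{theorem}\label{monadic}
Let $A$ be monadic.
\begin{enumerate}
\item For every rational $b>0$ the restriction of $f_A$ to $(0,b]$ is definable.
\item $A$ has only finitely many critical points in $(0,\infty)$. Each critical point $c_0$ is definable, and on each side of it $f_A$ is a convergent power series in $|c-c_0|^{1/m}$ for some positive integer $m$. If $f_A$ is $C^\infty$ on an open interval, it is analytic there.
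\item The restriction of $f_A$ to $(0,1]$ is analytic and continues analytically past $1$. Moreover $f_A(c)=f_A(1)+O(|c-1|)$ as $c\to1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{zeroone}
For every monadic $A$ there is a constant $C$ such that either $f_A(c)=O(c^Ce^{-c})$ or $1-f_A(c)=O(c^Ce^{-c})$ as $c\to\infty$.
\end{theorem}

The rate is attained by the sentence saying that the root has exactly $C$ children. Our last theorem shows that, away from $1$ and $\infty$, definability is the only constraint.

\begin{theorem}\label{converse}
Let $1<a<b$ be rational and let $g:[a,b]\to[0,1]$. There is a monadic sentence $A$ with $g_A=g$ on $[a,b]$ if and only if $g$ is definable.
\end{theorem}

For instance, on $[2,3]$ there is a monadic sentence which, given survival, holds almost surely if $c=e$ and fails almost surely otherwise.

\begin{corollary}\label{exponents}
A number is critical for some monadic sentence if and only if it is definable and at least $1$. For such a number $c_0$, the exponents $r$ for which some monadic $A$ has
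\[
|f_A(c)-f_A(c_0)|\asymp(c-c_0)^r\qquad(c\downarrow c_0)
\]
are exactly the rationals $r\ge0$ if $c_0>1$, and exactly the rationals $r\ge1$ if $c_0=1$.
\end{corollary}

\begin{remark}
By Theorem \ref{zeroone}, Theorem \ref{converse} is false on $[a,\infty)$, even for $g=1/2$. We do not know whether it holds on $(1,b]$.
\end{remark}

Sections \ref{secgame} and \ref{seccontract} prove Theorem \ref{chain}. Section \ref{secmonadic} proves Theorem \ref{monadic}, Section \ref{seczeroone} proves Theorem \ref{zeroone}, and Sections \ref{seccoins} and \ref{secconverse} prove Theorem \ref{converse} and the corollary.

\begin{defn}\label{defpsi}
We write $T(v)$ for the subtree rooted at $v$, $L_n$ for generation $n$, and $T|_n$ for the tree formed by generations $0,\dots,n$. Let $\Sigma$ be a finite set of states and $K\ge1$. A \emph{pattern} is a vector $\vec n\in\{0,\dots,K-1,\omega\}^\Sigma$, where $\omega$ stands for any count $\ge K$. As in \cite{PS2}, a \emph{recursion function} $\Gamma$ maps patterns, and hence vectors of counts, to $\Sigma$. For a distribution $\vec x$ on $\Sigma$, let $\Psi_c(\vec x)$ be the law of $\Gamma(\vec N)$, where the $N_j$ are independent Poisson variables with means $cx_j$. Unit vectors in $\R^\Sigma$ are written $e_j$.
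\end{defn}

The coordinates of $\Psi_c(\vec x)$ are polynomials over $\Q$ in the $cx_j$ and $e^{-cx_j}$. The iterate $\Psi_c^n(\vec x)$ is the law of the state of the root when generation $n$ of $T_c$ receives independent states of law $\vec x$ and $\Gamma$ is applied upwards.

\section{The Chain Game}\label{secgame}

\subsection{Equivalence Classes}
Every chain sentence can be rewritten so that all variables range over finite chains, possibly empty, and the atomic statements are
\[
X=\emptyset,\qquad |X|=1,\qquad R\in X,\qquad X\subseteq Y,
\]
together with ``some element of $X$ is the parent of some element of $Y$'' and its analogue for ancestors. Write $T\equiv_kT'$ if the two trees satisfy the same such sentences of quantifier depth at most $k$. Equivalently, Duplicator wins the $k$-round Ehrenfeucht game in which the moves are finite chains and the atomic statements must be preserved. Define $(T,X)\equiv_k(T',X')$ likewise for trees with a designated finite chain. Both relations have finitely many classes.

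Let $EV_k[T]$ be the class of $T$, and let $\Sigma_k$ be the set of those classes which \emph{contain a finite tree}. Each class in $\Sigma_k$ has positive probability for every $c$.

\begin{lemma}\label{compose}
\begin{enumerate}
\item $EV_k[T]$ is given by a recursion function of the values $EV_k[T(v)]$, $v\in L_1$.
\item Suppose that $T|_n=T'|_n$, that the finite chains $X,X'$ agree on generations less than $n$, and that $(T(w),X\cap T(w))\equiv_k(T'(w),X'\cap T'(w))$ for all $w\in L_n$. Then $(T,X)\equiv_k(T',X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), a chain chosen by Spoiler meets at most one subtree rooted in $L_n$. If it meets the one at $w$, the rest of it consists of ancestors of $w$. Duplicator copies the part in generations less than $n$, and answers in each subtree by her winning strategy there, which must answer $\emptyset$ with $\emptyset$. The result is a finite chain. Each atomic statement is determined by the copied parts and the atomic statements within the subtrees, so she wins.

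For (1), suppose that for each class the numbers of children of the two roots in that class are equal or both exceed $k$. Duplicator plays in the same way, but pairs subtrees of equal class as they are first touched, as in \cite{PS2}. Each round touches at most one new subtree, so a partner is always available.
\end{proof}

\subsection{Cutting at a Generation}\label{cut}
Fix $k$ and $c$. Let $S(T)$ be the set of $\equiv_k$ classes of the pairs $(T,X)$, with $X$ a finite chain. Then $T\equiv_{k+1}T'$ if and only if $S(T)=S(T')$.

Let $\F_n$ be generated by $T|_n$ and the values $EV_k[T(w)]$, $w\in L_n$. By Lemma \ref{compose}(1) these $\sigma$-fields increase. Let $B_n$ be the set of classes of $(T,X)$ with $X$ inside the generations less than $n$. Call a $\equiv_{k+1}$ class $\sigma$ \emph{admissible} at $w\in L_n$ if $\sigma\subseteq EV_k[T(w)]$. For such $\sigma$, form $T'$ by replacing $T(w)$ with a tree from $\sigma$, and let $\Phi_w(\sigma)$ be the set of classes of $(T',X)$, where $X$ is a finite chain of vertices comparable with $w$. By Lemma \ref{compose}(2), $B_n$ and the maps $\Phi_w$ depend only on the data generating $\F_n$, and
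\begin{equation}\label{union}
S(T)=B_n\cup\bigcup_{w\in L_n}\Phi_w\bigl(EV_{k+1}[T(w)]\bigr).
\end{equation}

Let $\delta>0$ be the least probability of a class in $\Sigma_{k+1}$. Given $\F_n$, the trees $T(w)$, $w\in L_n$, are independent, and $T(w)$ lies in any given admissible $\sigma\in\Sigma_{k+1}$ with probability at least $\delta$. Finally, for each class $q$ of pairs, L\'evy's zero-one law gives
\begin{equation}\label{levy}
h_n(q):=\Pr[q\notin S(T)\mid\F_n]\longrightarrow\mathbf 1[q\notin S(T)]\quad\text{almost surely.}
\end{equation}

\section{Contraction}\label{seccontract}

The recursion function of Lemma \ref{compose} preserves $\Sigma_k$. So $\Psi_c$ acts on the simplex $D_k$ of distributions on $\Sigma_k$.

\begin{theorem}\label{contract}
For all $k$ and $c>0$, the law $\vec x(c)$ of $EV_k[T_c]$ lies in $D_k$ and is the unique fixed point of $\Psi_c$ there. Some iterate of $\Psi_c$ is a strict contraction of $D_k$ in the Euclidean metric.
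\end{theorem}

\begin{remark}
Unlike in \cite{PS2}, we cannot use all classes. The property that some subtree $T(v)$ has no leaf holds for $T$ exactly when it holds for the subtree at some child of the root. It therefore induces the map $x\mapsto1-e^{-cx}$, which has two fixed points when $c>1$.
\end{remark}

\subsection{Settled Trees}
Call $T$ \emph{$(k,s)$-settled} if every finite tree $T'$ with $T'|_s=T|_s$ satisfies $T'\equiv_kT$.

\begin{lemma}\label{settled}
For each $k$, almost surely $T_c$ is $(k,s)$-settled for all large $s$.
\end{lemma}

\begin{proof}
For $k=0$ there is only one class. Assume the lemma for $k$. Every element of $S(T)$ is witnessed by a finite chain, so $B_n=S(T)$ for large $n$. By \eqref{levy} we may almost surely choose such an $n$ with $h_n(q)>1-\delta$ for all $q\notin S(T)$. Then $\Phi_w(\sigma)\subseteq S(T)$ for every $w\in L_n$ and every admissible $\sigma\in\Sigma_{k+1}$.

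By induction, for large $s$ all the $T(w)$, $w\in L_n$, are $(k,s-n)$-settled. A finite $T'$ with $T'|_s=T|_s$ then has the same $B_n$ and the same maps $\Phi_w$ as $T$. Applying \eqref{union} to $T'$ gives $S(T')=S(T)$.
\end{proof}

In particular $EV_k[T_c]\in\Sigma_k$ almost surely, so $\vec x(c)$ is a fixed point in the interior of $D_k$. Grafting finite representatives of the classes onto generation $s$, we also obtain, for the total variation distance,
\begin{equation}\label{attract}
\sup_{\vec y\in D_k}TV\bigl(\Psi_c^s(\vec y),\vec x(c)\bigr)\le\Pr[T_c\text{ is not $(k,s)$-settled}]\longrightarrow0.
\end{equation}

\subsection{The Derivative}
Let $J_k$ be the derivative of $\Psi_c$ at $\vec x(c)$, acting on the vectors in $\R^{\Sigma_k}$ with coordinate sum zero.

\begin{lemma}\label{spectral}
All eigenvalues of $J_k$ have modulus less than $1$.
\end{lemma}

\begin{proof}
We use induction, the case $k=0$ being vacuous. The projection $\R^{\Sigma_{k+1}}\to\R^{\Sigma_k}$ intertwines $J_{k+1}$ with $J_k$. Its kernel is spanned by the vectors $e_\sigma-e_\tau$ with $\sigma,\tau$ in the same $\equiv_k$ class. So it suffices to show that $J_{k+1}^n(e_\sigma-e_\tau)\to0$ for such $\sigma,\tau$.

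Call $w\in L_n$ \emph{pivotal} if replacing $T(w)$ by a tree from $\sigma$ and by a tree from $\tau$ gives different values of $EV_{k+1}[T]$. Now $J_{k+1}^n$ is the derivative of $\Psi_c^n$. Differentiate the product measure on the states of $L_n$, which is legitimate because $E|L_n|<\infty$. This bounds $\|J_{k+1}^n(e_\sigma-e_\tau)\|_1$ by twice the expected number of pivotal vertices. Whether $w$ is pivotal does not depend on $T(w)$. Hence, at the cost of a factor $\delta^{-1}$, we need only count the pivotal $w$ at which $\sigma$ and $\tau$ are admissible.

For such a $w$, some $q$ lies in exactly one of $\Phi_w(\sigma),\Phi_w(\tau)$ and in none of the other sets in \eqref{union}. Fix $q$, condition on $\F_n$, and let $W$ be the set of $w$ at which $\sigma,\tau$ are admissible and $q$ lies in exactly one of $\Phi_w(\sigma),\Phi_w(\tau)$. For $w\in W$, the probability $p_w$ that $q$ belongs to the term of \eqref{union} indexed by $w$ lies in $[\delta,1-\delta]$. Thus $h_n(q)\le e^{-\delta|W|}$, and the probability that no other term contains $q$ is $h_n(q)/(1-p_w)\le h_n(q)/\delta$. Summing over $w$ and $q$ gives
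\[
\|J_{k+1}^n(e_\sigma-e_\tau)\|_1\le2\delta^{-3}\sum_qE\Bigl[h_n(q)\log\frac1{h_n(q)}\Bigr].
\]
This tends to zero by \eqref{levy} and bounded convergence.
\end{proof}

\subsection{Implicit Function}
\begin{proof}[Proof of Theorems \ref{contract} and \ref{chain}]
Choose a norm in which $\|J_k\|<1$. On a small ball $U$ about $\vec x(c)$ in this norm, $\Psi_c$ is a strict contraction. By \eqref{attract}, $\Psi_c^{s_0}(D_k)\subseteq U$ for some $s_0$. Since $\Psi_c^{s_0}$ is Lipschitz, the Lipschitz constant of $\Psi_c^s$ tends to zero, in this norm and so in every norm. This proves Theorem \ref{contract}.

As $1$ is not an eigenvalue of $J_k$, the analytic Implicit Function Theorem gives an analytic curve of fixed points through $(c,\vec x(c))$. It stays in $D_k$ for nearby parameters, since $\vec x(c)$ is interior. By uniqueness it coincides with $\vec x(\cdot)$. For large $k$, $f_A$ is a sum of coordinates of $\vec x$.
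\end{proof}

\section{Monadic Sentences}\label{secmonadic}

For a monadic sentence $\Psi_c$ may have many fixed points. We shall single out the correct one by a formula over the reals. This is also the strategy of \cite{NPS}, where the formula is built with a unary $\mu$-calculus. Here we use the state trees of \cite{AB,JPS} instead.

\subsection{Nested Fixed Points}
Let $Q$ be finite. A \emph{marking} of $T$ is a map $X:T\to2^Q$, and markings are ordered by pointwise inclusion. An operation $F(X_1,\dots,X_d)$ on markings is \emph{local} if $F(X_1,\dots,X_d)(v)$ is a fixed function of the pattern counting the values $(X_1(w),\dots,X_d(w))$ at the children $w$ of $v$. For a monotone local $F$ put $H_1=F$. For $1\le i\le d$, let $H_{i+1}(X_{i+1},\dots,X_d)$ be the least (for odd $i$) or greatest (for even $i$) fixed point of
\[
X\mapsto H_i(X,X_{i+1},\dots,X_d).
\]
Thus $H_{d+1}$ is a single marking. Put $\iota(T)=H_{d+1}(R)$.

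\begin{theorem}[Walukiewicz \cite{Wal}]\label{wal}
For every monadic $A$ there are $Q$, $q_0\in Q$, $d$ and a monotone local $F$ such that, for all trees, $T\models A$ if and only if $q_0\in\iota(T)$.
\end{theorem}

In its usual form (see also \cite{CFVZ}), the theorem provides a parity automaton whose transitions are positive first order sentences, with equality and unary predicates, about the set of children. Such sentences count only up to a threshold, and $H_{d+1}$ is the fixed point expression \cite{EJ,Wal} for the winning positions of the acceptance game.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Each $H_i$ commutes with isomorphisms and with restriction to subtrees $T(v)$.
\item If $X=H_i(X,X_{i+1},\dots,X_d)$, then $X=F(X,\dots,X,X_{i+1},\dots,X_d)$.
\item On a complete probability space, $H_i$ takes measurable random markings of a random tree to a measurable random marking.
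\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an induction on $i$. An extreme fixed point is the limit of the transfinite iterates $X^\alpha$ of the empty or the full marking, and this gives (1). For (2), the hypothesis implies $X=H_{i-1}(X,X,X_{i+1},\dots,X_d)$ when $i>1$.

For (3), compare \cite{GMMS}. Name the vertices by finite sequences of integers. The $X^\alpha$ with $\alpha$ countable are measurable. Each of the countably many probabilities $\Pr[q\in X^\alpha(v)]$ is monotone in $\alpha$, and so is constant from some countable ordinal on. Hence for some countable $\alpha$ we have $X^\alpha=X^{\alpha+1}$ almost surely, and then $X^\alpha$ is almost surely the fixed point.
\end{proof}

In particular $\iota$ is measurable, and $\iota(T)$ is given by a recursion function of the values $\iota(T(v))$, $v\in L_1$. From now on $\vec x(c)$ is the law of $\iota(T_c)$.

\subsection{State Trees}
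Let $\vec y$ be a fixed point of $\Psi_c$ for some recursion function. Give generation $n$ of $T_c$ independent states of law $\vec y$ and apply the recursion upwards. These laws are consistent as $n$ varies, so they define a random labelling of all of $T_c$, the \emph{state tree} of $\vec y$. Given $T|_n$, its labelled subtrees rooted in $L_n$ are independent copies of it. The labels need not be determined by the tree.

\begin{theorem}\label{formula}
The graph of $c\mapsto\vec x(c)$ is defined by a formula of the real exponential field, without parameters, in which $\exp$ is applied only to numbers in $[-c,0]$.
\end{theorem}

\begin{proof}
For $1\le i\le d$ the equations
\[
X_j=F(X_j,\dots,X_j,X_{j+1},\dots,X_d),\qquad i\le j\le d,
\]
give a recursion function on the states $(X_i(v),\dots,X_d(v))$. Let $E_i$ be the set of fixed points of its map $\Psi_c$. Let $E_{d+1}$ be a single point, whose state tree is the unlabelled $T_c$. The $E_i$ are defined by formulas of the required kind. Forgetting $X_i$ maps $E_i$ to $E_{i+1}$, and state trees to state trees. Let $C_i$ be the set of elements of $E_i$ whose state tree satisfies $X_i=H_i(X_i,\dots,X_d)$ almost surely. Then $C_1=E_1$.

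Given $\vec y\in E_{i+1}$, add to its state tree the marking $X_i^*=H_{i+1}(X_{i+1},\dots,X_d)$. Let $\vec y^{\,*}$ be the law of the enlarged state of the root. By Lemma \ref{basic}, the enlarged states obey the recursion, and given $T|_n$ those in $L_n$ are independent with law $\vec y^{\,*}$. So we have constructed the state tree of $\vec y^{\,*}$, and $\vec y^{\,*}\in C_i$.

Now take any element of $C_i$ with marginal $\vec y$. In its state tree $X_i$ is almost surely a fixed point of $H_i(\cdot,X_{i+1},\dots,X_d)$. Hence $X_i\supseteq X_i^*$ for odd $i$, and $X_i\subseteq X_i^*$ for even $i$. It follows that $\vec y^{\,*}$ is the \emph{unique} element of $C_i$ with marginal $\vec y$ that minimizes ($i$ odd) or maximizes ($i$ even) the linear function $E|X_i(R)|$. So a formula for $C_i$ yields one for the map $\vec y\mapsto\vec y^{\,*}$.

If $i<d$, then $\vec y\in C_{i+1}$ exactly when $X_i^*=X_{i+1}$ almost surely. By self-similarity this says that $\vec y^{\,*}$ is supported on the states with $X_i(R)=X_{i+1}(R)$. So we obtain a formula for $C_{i+1}$. At $i=d$ we obtain a formula for $\vec y^{\,*}=\vec x(c)$. None of these formulas depends on the value of $c$.
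\end{proof}

\subsection{Critical Points}\label{facts}
We use three results from real model theory.
\begin{enumerate}
\item[(R1)] A subset of $\R$ defined in the real exponential field is a finite union of points and intervals \cite{Wil}. A function of one variable defined there is therefore piecewise monotone. It is analytic outside a finite set \cite{DM}.
\item[(R2)] On each side of a point $c_0$, a definable function is given near $c_0$ by a convergent series $\sum_{j\ge j_0}\alpha_j|c-c_0|^{j/m}$, with $j_0\in\mathbb Z$ and $m$ a positive integer \cite{D}.
\item[(R3)] Every definable set has an existential definition, without parameters, in $(\R,0,1,+,\cdot,<,\exp|_{[0,1]})$ \cite[First Main Theorem]{Wil}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{monadic}]
The restriction of $\exp$ to $[-b,0]$ is definable, so (1) follows from Theorems \ref{wal} and \ref{formula}. By (R1) there are finitely many critical points. By (R2) and boundedness, $f_A$ has the stated expansions. If $f_A$ is $C^\infty$ near $c_0$, both expansions must equal its Taylor series, so it is analytic at $c_0$. Thus near a critical point $f_A$ fails to be $C^r$ for some finite $r$. The point then lies in a finite definable set, and so is definable. This proves (2).

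For (3), let $\Sigma$ be the set of values of $\iota$ on finite trees. For $0<c\le1$ the tree is almost surely finite. So $\vec x(c)$ has support $\Sigma$, and it is continuous on $(0,1]$ by Scheff\'e's lemma. The derivative of $\Psi_c$ at $\vec x(c)$ sends $e_\sigma-e_\tau$ to $c$ times the difference of the laws of $\Gamma(\vec N+e_\sigma)$ and $\Gamma(\vec N+e_\tau)$. Both laws charge $\Gamma(e_\sigma+e_\tau)$. Hence the derivative has $\ell^1$ operator norm less than $1$ on vectors of sum zero. The Implicit Function Theorem gives analyticity on $(0,1]$ and the continuation past $1$. (See Woods \cite{Wo} for a related analysis of finite trees.)

For $c>1$, the tree $T_c$ conditioned to be finite is distributed as $T_{c(1-\theta)}$, where $c(1-\theta)<1$. Thus $f_A(c)=(1-\theta)f_A(c(1-\theta))+\theta g_A(c)$. The last claim follows because $\theta\sim2(c-1)$.
\end{proof}

\section{The Zero-One Law}\label{seczeroone}

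\subsection{Rare States}
Let $\Sigma$ now be the set of values $j$ of $\iota$ with $x_j(c)>0$ for all large $c$, and put $y_j=cx_j$. By Theorem \ref{formula} and (R1), the other values have probability zero for large $c$, and all the limits below, taken as $c\to\infty$, exist in $[0,\infty]$. Call $j$ \emph{rare} if $x_j\to0$, \emph{scarce} if $y_j\to0$, and \emph{abundant} if $y_j\to\infty$. Write $i'\gg i$ if $x_{i'}/x_i\to\infty$.

Let $w(\vec n)$ be the probability that the children of the root have pattern $\vec n$. Put $\nu_i=n_i$ if $n_i\neq\omega$, and $\nu_i=K$ otherwise. The pattern \emph{contains} $i$ if $\nu_i\ge1$. It \emph{lacks} $i$ if $i$ is abundant and $n_i\ne\omega$. If it lacks some state, choose one with eventually largest $x_i$ and call it the \emph{deficit} of the pattern. The Poisson formula gives
\begin{equation}\label{weight}
w(\vec n)\asymp\prod_{i\text{ scarce}}y_i^{\nu_i}\prod_{i\text{ lacking}}y_i^{\nu_i}e^{-y_i}.
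\end{equation}
Call $\vec n$ \emph{dominant} for $j$ if $\Gamma(\vec n)=j$ and $p(\vec n):=\lim w(\vec n)/x_j>0$. For each $j$ these numbers sum to $1$. By \eqref{weight}, a dominant pattern for a rare state contains a scarce state or has a deficit.

For rare $i,j$, draw an arrow $j\to i$ if some dominant pattern for $j$ has deficit $i$, or if $i$ is scarce and some dominant pattern for $j$ contains it. Call a rare state \emph{terminal} if one of its dominant patterns has a deficit which is not rare.

\begin{lemma}\label{terminal}
From every rare state there is a directed path, possibly of length zero, to a terminal state.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{zeroone}]
Let $y_*$ be the least $y_i$ over the states which are not rare. Then $y_*\ge\beta c$ for some $\beta>0$ and all large $c$. Call a quantity \emph{tiny} if it is $O(c^Ce^{-y_*})$ for some $C$. For terminal $j$, $x_j$ is tiny. If $j\to i$ and $x_i$ is tiny, then $i$ is not abundant. So a dominant pattern for $j$ contains $i$, and $x_j=O(cx_i)$ is tiny too. By Lemma \ref{terminal}, all rare states have tiny probability.

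Except with tiny probability, then, the pattern at the root is $0$ on the rare states and $\omega$ on the others. Hence exactly one state is not rare, and its probability differs from $1$ by a tiny amount. This gives $y_*=c-o(1)$, and the theorem follows.
\end{proof}

\subsection{Growth of Disagreement}
The next argument is in the spirit of the bivariate uniqueness test of \cite{AB} and the pivot tree of \cite{JPS}.

\begin{proof}[Proof of Lemma \ref{terminal}]
Every rare state which is not terminal has an outgoing arrow. So if the lemma fails, there is a nonempty strongly connected set $\mathcal M$ of such states which no arrow leaves. For $i,j\in\mathcal M$ put
\[
\Lambda_{ji}=\sum_{\vec n\text{ dominant for }j}p(\vec n)\bigl(\nu_i\mathbf 1[i\text{ is scarce}]+2\cdot\mathbf 1[i\text{ is the deficit of }\vec n]\bigr).
\]
This matrix is irreducible and its row sums are at least $1$. Suppose that row $j$ has sum $1$. Then each dominant pattern for $j$ lacks nothing and contains just one scarce state $i\in\mathcal M$, with $\nu_i=1$. By \eqref{weight}, $x_j\asymp cx_i$. This is impossible for the $j\in\mathcal M$ with eventually smallest $x_j$. Therefore $\Lambda$ has spectral radius $\rho>1$. Fix $\eta>0$ with $(1-\eta)\rho>1$.

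Let $T,T'$ be copies of $T_c$ which agree up to generation $s$ and continue independently. Let $\pi_s$ be the law of $(\iota(T),\iota(T'))$. It is symmetric, and $\pi_s(l,l)\ge x_l^2>0$. Since $\iota$ is a measurable function of the tree, martingale convergence gives $\pi_s(l,l)\to x_l$ as $s\to\infty$ with $c$ fixed. So
\[
\varepsilon_s(i):=x_i^{-1}\sum_{i'\gg i}\pi_s(i,i')\longrightarrow0.
\]
Also $\varepsilon_0(i)>0$ for rare $i$, because some state is not rare.

In the coupling at level $s+1$, the numbers of children of the root with the various pairs of states are independent Poisson variables with means $c\pi_s(\cdot,\cdot)$. Consider the event that exactly one child has unequal states, namely $(i,i')$, and that the counts of the other children lie in a nonempty set $\mathcal E$. Its probability is
\begin{equation}\label{onechild}
c\pi_s(i,i')\sum_{\vec m\in\mathcal E}e^{-c}\prod_l\frac{(c\pi_s(l,l))^{m_l}}{m_l!}.
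\end{equation}
The sum is positive, and as $s\to\infty$ it tends to $\Pr[\vec N\in\mathcal E]$, where the $N_l$ are independent Poisson variables with means $y_l$. For each dominant pattern $\vec n$ of $j\in\mathcal M$ we use two families of such events.

\emph{Scarce state.} Let $\vec n$ contain the scarce state $i$, and let $i'\gg i$. Take the pair $(i,i')$. Let $\mathcal E$ require $m_i=\nu_i-1$, with the other coordinates as in $\vec n$. Then $\Pr[\vec N\in\mathcal E]\sim\nu_iw(\vec n)/y_i$ as $c\to\infty$. The pattern in $T$ is $\vec n$. The pattern $\vec n'$ in $T'$ satisfies
\[
w(\vec n')\ge\Pr[\vec N\in\mathcal E]\min(1,y_{i'})/K,
\]
so $w(\vec n')/w(\vec n)\to\infty$ and $\iota(T')\gg j$.

\emph{Deficit.} Let $i$ be the deficit of $\vec n$, and let $i'\gg i$. Then $n_{i'}=\omega$. Take the pair $(i',i)$, and let $\mathcal E$ consist of the vectors with pattern $\vec n$. The pattern in $T$ is $\vec n$, and the one in $T'$ has probability at least $y_iw(\vec n)/K$. Again $\iota(T')\gg j$.

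All these events are disjoint. Note that $\sum_{i'\gg i}c\pi_s(i,i')=y_i\varepsilon_s(i)$, and that $y_i\ge2$ for a deficit $i$ when $c$ is large. Fix a sufficiently large $c$. Adding the probabilities \eqref{onechild} gives
\[
\varepsilon_{s+1}(j)\ge\kappa_s(1-\eta)\sum_{i\in\mathcal M}\Lambda_{ji}\varepsilon_s(i)\qquad(j\in\mathcal M),
\]
where $\kappa_s>0$ and $\kappa_s\to1$. Pairing with a positive left eigenvector of $\Lambda$ shows that $\varepsilon_s$ is unbounded, a contradiction.
\end{proof}

\section{Coins}\label{seccoins}

Fix a rational $b>1$ and let $c$ range over $(1,b]$. Put $\mu=c\theta$, so that $c=\mu/(1-e^{-\mu})$. Let $Z$ be a Poisson variable with mean $\mu$, conditioned to be at least $2$.

\subsection{A Source Inside the Tree}
A sentence cannot refer to the first child of a vertex. We begin by finding, inside $T$, a random tree in which successors have names.

\begin{defn}
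A \emph{source} with parameter $\gamma$ is a random tree in which every node has a \emph{left} successor, a \emph{right} successor, an unordered set of $N$ \emph{free} successors, and a label. Here $N$ is distributed as $\mathrm{Bin}(Z,\gamma)$, the label is distributed as $\min(Z,4)$, and all these variables are independent.
\end{defn}

\begin{theorem}\label{source}
There are monadic formulas defining a vertex $v_0$ of $T$, a set of \emph{good} vertices, and for each good $v$ a labelled tree $\mathbb S(v)$ on a set of vertices of $T$, with the following properties. For every $c\in(1,b]$, given that $T_c$ is infinite:
\begin{enumerate}
\item $v_0$ is good with probability $\gamma=\gamma(c)\ge0.9$, and given this, $\mathbb S(v_0)$ is a source with parameter $\gamma$;
\item good vertices almost surely exist, and any almost sure property of the source almost surely holds for every $\mathbb S(v)$.
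\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{fork} is a vertex with at least two children whose subtrees are infinite. By Poisson thinning, the forks, ordered by ancestry, form a Galton-Watson tree $U$ with offspring law $Z$. Let $v_0$ be its root. The numbers of leaves of $T$ attached to the forks are Poisson with mean $ce^{-c}$, independent of each other and of $U$. The \emph{mark} of a fork is this number capped at $\ell$. The law of the marked tree extends continuously to $c=1$, where $Z=2$. For the rest of the proof, children and generations refer to $U$. Choose $\ell\ge1$ so that the mean number of children with mark $\ell$ is less than $1$ for all $c\in[1,b]$. Let $U(v)$ be the subtree at $v$, with the mark of $v$ erased.

The \emph{address} of $w\in U(v)$ is the sequence of marks on the path from $v$ to $w$. Call $w$ \emph{solitary} if no other vertex of $U(v)$ has its address. We claim that almost surely some generation of $U(v)$ contains at least five solitary vertices.

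Condition on the first $n$ generations and choose an address $u$ in generation $n$. The numbers of vertices with addresses $u,u\ell,u\ell\ell,\dots$ form a subcritical branching process, whose offspring probabilities satisfy $p_0,p_1>0$. From any size $z\ge1$, the probabilities of moving to $1$ and to $0$ have ratio $zp_1/p_0$. So the process visits $1$ with probability at least $p_1/(p_0+p_1)$, and this produces a solitary vertex. With a fixed positive probability, the next three generations below it are binary, with each pair of siblings marked $0$ and $1$. This gives eight solitary vertices. The conditional probability of the claimed event is thus bounded below independently of $n$, and L\'evy's zero-one law proves the claim.

The probability that the event occurs within $n$ generations is continuous in $c$. By Dini's theorem we can fix $n$ so that it is at least $0.95$ on $[1,b]$. When it does occur within $n$ generations, take the first such generation. Its five solitary vertices with lexicographically first addresses are the \emph{slots} $v_1,\dots,v_5$ of $v$. Given that the slots exist, $U(v_1),\dots,U(v_5)$ are independent copies of $U(v_0)$.

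The good vertices are the largest set of forks each member of which has slots, with at least two of $v_1,v_2,v_3$ again in the set. Their probability $\gamma$ is the largest fixed point of $x\mapsto p(3x^2-2x^3)$ in $[0,1]$, where $p\ge0.95$. This map sends $0.9$ to more than $0.92$, so $\gamma\ge0.9$.

For good $v$, the left and right successors are the first two good vertices among $v_1,v_2,v_3$. The free successors are the good children of $v_4$. The label is the number of children of $v_5$, capped at $4$. Iterating defines $\mathbb S(v)$, a function of $U(v)$. Once the slots exist, the goodness of $v$ does not involve $U(v_4)$ or $U(v_5)$. So given that $v$ is good, its label and its number of free successors are independent with the required laws. The trees $U(w)$ at its successors are then independent copies of $U(v_0)$ conditioned on $v_0$ being good. This proves (1). Part (2) holds because $U$ is countable and its generation $m$ has at least $2^m$ vertices. Every step of the construction is expressible in the monadic language.
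\end{proof}

\subsection{Arithmetic}
\begin{defn}
A function $p:(1,b]\to[0,1]$ is a \emph{coin} if some monadic sentence about the source has probability $p(c)$ for every $c$. Let $\K$ be the set of functions $(p-q)/r$, where $p,q,r$ are coins and $r>0$. For an interval $I$, let $\K_I$ be the set of restrictions to $I$ of members of $\K$.
\end{defn}

The subtrees of a source reached by $j$ right steps and then one left step, for $j=0,1,\dots$, are independent sources. We call them \emph{fresh copies}. A sentence can be evaluated on any of them, and can ask for the first one with a given property. Making new coins from old, by rejection and by recursion, is the subject of Mossel and Peres \cite{MP}. Our additional power is that a sentence can inspect infinitely many tosses. Below, division by zero gives zero.

\begin{lemma}\label{ring}
$\K$ is a ring containing $\Q$, and is closed under $h\mapsto1/h$ and $h\mapsto h^+=\max(h,0)$. Every member of $\K$ with values in $[0,1]$ is a coin. If $p$ is a coin, so is $p^{1/m}$.
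\end{lemma}

\begin{proof}
If $p,q,r$ are coins, fresh copies show that $1-p$, $pq$ and $rp+(1-r)q$ are coins. Let $B_1,B_2$ be incompatible sentences with probabilities $p,q$. The sentence ``there is a fresh copy satisfying $B_1\vee B_2$, and the first one satisfies $B_1$'' has probability $p/(p+q)$. Applied to the labels of the left and right successors, this is von Neumann's trick, and shows that $1/2$ is a coin. A fair toss makes any two sentences incompatible. So $p/(p+q)$ is a coin for all coins $p,q$, and in particular $\mathbf 1[p>0]$ is a coin.

Let a node toss the coin $p$ on one fresh copy and, on success, take two other fresh copies as its offspring. Survival of this branching process is a monadic property, with probability $(2p-1)^+/p$. So $(2p-1)^+$ is a coin. Applying this to $(p+1-q)/2$ shows that $(p-q)^+$ is a coin. Hence so are $\min(1,p+q)$ and $|p-q|$.

Sums and products of members of $\K$ now have the required form after halving numerator and denominator. Let $h=(p-q)/r$ and $d=|p-q|$. Then $h^+=(p-q)^+/r$ and
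\[
\frac1h=\frac{r\mathbf 1[p>q]-r\mathbf 1[p<q]}{d+\mathbf 1[d=0]}.
\]
If $0\le h\le1$, then $h=d/(d+(r-d)^+)$ is a coin.

For roots, let a node use fresh copies to choose $j$ uniformly from $\{1,\dots,m\}$. If $j=m$, it accepts according to a toss of $p$. Otherwise it accepts when at least $j$ of $m$ further fresh copies accept. The least set of accepting nodes consistent with this monotone rule is monadically definable. Its probability $u$ satisfies
\[
mu=p+\sum_{j=1}^{m-1}\Pr[\mathrm{Bin}(m,u)\ge j]=p+mu-u^m.
\]
Thus $u^m=p$.
\end{proof}

By truncation, any member of $\K_I$ with values in $[0,1]$ is the restriction of a coin.

\begin{lemma}\label{exp}
The functions $c$, $\gamma$ and $\lambda:=\gamma\mu$ belong to $\K$. If $I\subseteq[a,b]$ with $a>1$, and $h\in\K_I$ is bounded, then $e^h\in\K_I$.
\end{lemma}

\begin{proof}
The labels $2$ and $3$ have probabilities $\mu^2/(2\kappa)$ and $\mu^3/(6\kappa)$, where $\kappa=e^\mu-1-\mu$. So $\mu$, $e^\mu$ and $c$ belong to $\K$. For $j\ge2$, $\Pr[N=j]$ is proportional to $\lambda^j/j!$. So $\lambda$ and $\gamma$ belong to $\K$.

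Let $s\in\K_I$ with $0<s\le\lambda$. \emph{Retain} each free successor of the root according to a toss of $s/\lambda$, made on its left successor. For $j\ge2$, the probability of retaining $j$ of them is proportional to $s^j/j!$. The probabilities of retaining at least two and exactly two have ratio $2(e^s-1-s)/s^2$. Hence $e^s\in\K_I$. Finally, choose a rational $s_0>0$ with $2s_0\le\lambda$ on $[a,b]$, and write $e^h=(e^{s_0+h/m}/e^{s_0})^m$ with $m$ large.
\end{proof}

\section{The Converse}\label{secconverse}

Fix rationals $1<a<b$. Our aim is the following.

\begin{theorem}\label{all}
Every definable function $g:[a,b]\to\R$ belongs to $\K_{[a,b]}$.
\end{theorem}

\subsection{Solving Equations}
A \emph{system} $\vec h(c,\vec y)=0$ consists of $n$ equations in $\vec y=(y_1,\dots,y_n)$. Each $h_i$ is a linear combination, with coefficients in $\Q[c]$, of the functions $1$, $y_j$, $y_jy_l$ and $e^{y_1},\dots,e^{y_r}$. A \emph{regular solution} on $I$ is a solution $\vec y(c)$, $c\in I$, with $y_1,\dots,y_r\in[0,1]$, at which the Jacobian $M=\partial\vec h/\partial\vec y$ is invertible. We show that a good approximation to a regular solution can be corrected exactly.

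\begin{lemma}\label{newton}
For every system there is $\eta>0$ with the following property. Let $\vec y$ be a regular solution on $I\subseteq[a,b]$. Suppose that $s,z_1,\dots,z_n\in\K_I$ satisfy, throughout $I$,
\[
0<s\le\eta,\qquad s\|M^{-1}\|\le\eta,\qquad|y_j-z_j-s/2|\le s/4.
\]
Then every $y_j$ belongs to $\K_I$.
\end{lemma}

\begin{proof}
We take $\eta\le\min(1,\inf_{[a,b]}\lambda)$. Put $\psi(u)=(e^{su}-1-su)/(e^s-1-s)$. This is the generating function of a Poisson variable with mean $s$ conditioned to be at least $2$, and $\psi'(1)\le2+s\le3$. We have the exact identity
\[
\vec h(c,\vec z+s\vec u)=\vec h(c,\vec z)+sM'\vec u+s^2\sum_\phi\vec b_\phi\,\phi(\vec u).
\]
Here $M'$ is the Jacobian at $\vec z$, the function $\phi$ ranges over the $u_ju_l$ and the $\psi(u_j)$, and the $\vec b_\phi$ are bounded in terms of the system alone. All coefficients belong to $\K_I$ by Lemma \ref{exp}. Since $M'=M+O(s)$, we have $\|M'^{-1}\|\le2\|M^{-1}\|$ for small $\eta$. So for small $\eta$ the vector $\vec u^{\,*}=(\vec y-\vec z)/s\in[1/4,3/4]^n$ solves equations
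\begin{equation}\label{recursion}
u_i=\beta_i+\sum_\phi\epsilon_{i\phi}\,\phi(\vec u),\qquad\sum_\phi|\epsilon_{i\phi}|\le\frac18,
\end{equation}
with coefficients in $\K_I$. Adding the functions $1-\phi$ to the list and taking positive and negative parts, we may assume that all $\epsilon_{i\phi}\ge0$. Evaluating at $\vec u^{\,*}$ shows that $1/8\le\beta_i\le3/4$. The right side of \eqref{recursion} has Lipschitz constant at most $3/8$ on $[0,1]^n$ in the maximum norm. So $\vec u^{\,*}$ is the only solution in $[0,1]^n$.

Define rules $1,\dots,n$ on a source. Using fresh copies, rule $i$ returns true with probability $\beta_i$, evaluates $\phi$ with probability $\epsilon_{i\phi}$, and otherwise returns false.
\begin{itemize}
\item To evaluate $u_ju_l$, call rules $j$ and $l$ on two further fresh copies and return the conjunction.
\item To evaluate $\psi(u_j)$, find the first further fresh copy whose root retains at least two free successors, as in Lemma \ref{exp}. Call rule $j$ at the right successor of each retained node and return the conjunction.
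\item To evaluate $1-\phi$, negate the evaluation of $\phi$.
\end{itemize}
The calls are made on independent sources, and each rule makes at most $3/8$ calls on average. So the tree of calls is almost surely finite and determines the answer. The answer is monadically expressible: there exist sets of nodes, one for each rule and truth value, which record the calls and their answers consistently. The probabilities of the answer true satisfy \eqref{recursion} on $I$, and so equal the $u_i^*$. Hence $\vec y=\vec z+s\vec u^{\,*}$ has coordinates in $\K_I$.
\end{proof}

\subsection{Finding Regular Solutions}
Fix $c_0\in[a,b]$. If $c_0$ is not definable, \emph{locally} will mean on some open interval around $c_0$. If it is definable, we fix a side of $c_0$ within $[a,b]$, and \emph{locally} will mean on some open interval on that side with endpoint $c_0$. By (R1), a definable condition on $c$ either holds locally or fails locally. The next proof follows Wilkie's desingularization argument \cite{Wil}; see also \cite{JW}.

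\begin{lemma}\label{regular}
A definable function $g:[a,b]\to\R$ is locally a coordinate of a definable regular solution of a system. If $g$ is constant, the system and the solution can be taken independent of $c$.
\end{lemma}

\begin{proof}
Apply (R3) to the graph of $g$, and use auxiliary variables, products and sums of squares to obtain a single equation. This gives an element $P$ of a ring
\[
\mathcal R=\Q[c,y_1,\dots,y_n,e^{y_1},\dots,e^{y_r}]
\]
such that, for $c\in[a,b]$, the equation $P(c,\vec y)=0$ is solvable and forces $y_1,\dots,y_r\in[0,1]$ and $y_n=g(c)$. Let $\vec y(c)$ be the solution which minimizes $(|\vec y|^2,y_1,\dots,y_n)$ lexicographically. It is definable. Let $\mathcal I$ be the ideal of those $h\in\mathcal R$ for which $h(c,\vec y(c))=0$ locally. Every other $h$ is locally nonzero along $\vec y(c)$.

Choose $h_1,\dots,h_l\in\mathcal I$, with $l\ge0$ maximal, so that some $l\times l$ minor $\Delta$ of $(\partial h_i/\partial y_j)$ is not in $\mathcal I$. Since $\mathcal R$ is Noetherian, locally all members of $\mathcal I$ vanish simultaneously at $(c,\vec y(c))$ while $\Delta$ does not. For such $c$, let $V_c$ be the component of $\{h_1=\dots=h_l=0,\ \Delta\ne0\}$ containing $\vec y(c)$. It is an analytic manifold of dimension $n-l$.

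Suppose that $l<n$. For each column $j$ not used in $\Delta$, let $D_jh$ be the minor obtained by bordering $\Delta$ with that column and with the gradient of $h$. The $D_j$ are vector fields spanning the tangent spaces of $V_c$, and $D_j\mathcal I\subseteq\mathcal I$ by the maximality of $l$. So each $h\in\mathcal I$ vanishes to infinite order along $V_c$ at $\vec y(c)$, and hence on all of $V_c$. In particular $P$ does. Thus $|\vec y|^2$ attains its minimum over $V_c$ at $\vec y(c)$. It follows that every $D_j|\vec y|^2$ lies in $\mathcal I$, so $|\vec y|^2$ is constant on $V_c$. The same argument now applies to $y_1,\dots,y_n$ in turn. So $V_c$ is a point, a contradiction.

Hence $l=n$. To bring $h_1,\dots,h_n$ into the form of a system, successively name exponentials and products by new variables, adding their defining equations. This keeps the Jacobian invertible. For constant $g$, omit $c$ throughout.
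\end{proof}

\subsection{Proving the Converse}
\begin{proof}[Proof of Theorem \ref{all}]
For constant $g$, apply Lemmas \ref{regular} and \ref{newton} with rational constants $s,z_j$. Thus $\K_{[a,b]}$ contains all definable constants. By Lemmas \ref{ring} and \ref{exp}, it then contains the indicator of every definable point or interval.

For general $g$, fix $c_0\in[a,b]$ and take $\vec y$ from Lemma \ref{regular}. If $c_0$ is not definable, then $\vec y$ is continuous at $c_0$, since its discontinuities form a finite definable set. Rational constants $s,z_j$ then satisfy the hypotheses of Lemma \ref{newton} on a neighborhood of $c_0$.

If $c_0$ is definable, so is the number $g(c_0)$. On either side, (R2) expands the $y_j$ in powers of $t=|c-c_0|^{1/m}$, and shows that $\|M^{-1}\|=O(t^{1-k})$ for some integer $k\ge1$. The coefficients of the expansions are successive limits of definable functions, so they are definable. Also $t=b\,(|c-c_0|/b^m)^{1/m}$ lies in $\K_{[a,b]}$ by Lemma \ref{ring}. Put $s=t^k$, and let $z_j+s/2$ be the expansion of $y_j$ up to and including the term in $t^k$. The hypotheses of Lemma \ref{newton} then hold locally.

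By compactness, $[a,b]$ is a finite disjoint union of definable points and intervals, on each of which $g$ agrees with a member of $\K$. Multiply these members by the corresponding indicators and add.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Survival is a monadic property, so $g_A$ is definable on $[a,b]$ by Theorem \ref{monadic}(1). Conversely, let $g:[a,b]\to[0,1]$ be definable and put $\chi=\mathbf 1[g\le1/2]$. The functions
\[
\chi,\qquad\chi g/\gamma,\qquad(1-\chi)(1-g)/\gamma
\]
belong to $\K_{[a,b]}$, and take values in $[0,1]$ because $\gamma\ge0.9$. So on $[a,b]$ they are the probabilities of sentences $B_0,B_1,B_2$ about the source.

Let $A_0$ say that $\mathbb S(v)\models B_0$ for some good $v$. By Theorem \ref{source}(2), given survival, $A_0$ holds almost surely when $\chi(c)=1$ and fails almost surely otherwise. For $i=1,2$, let $A_i$ say that $v_0$ is good and $\mathbb S(v_0)\models B_i$. By Theorem \ref{source}(1), the sentence
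\[
A=(A_0\wedge A_1)\vee(\neg A_0\wedge\neg A_2)
\]
has $g_A=g$ on $[a,b]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponents}]
The conditions are necessary by Theorem \ref{monadic}. Let $c_0>1$ be definable and $r\ge0$ rational. Apply Theorem \ref{converse} on an interval around $c_0$, with $g(c_0)=0$ and $g(c)=\min(1,|c-c_0|^r)$ elsewhere. The conjunction of the resulting sentence with survival has probability $\theta g$. This realizes the exponent $r$, and the case $r=0$ shows that $c_0$ occurs as a critical point.

For $c_0=1$ and rational $r\ge1$, take $b=2$. By Lemmas \ref{ring} and \ref{exp}, $(c-1)^{r-1}$ is a coin, say for the sentence $B$. The sentence ``$T$ is infinite, $v_0$ is good and $\mathbb S(v_0)\models B$'' has probability $0$ for $c\le1$, and probability $\theta\gamma\,(c-1)^{r-1}\asymp(c-1)^r$ for $1<c\le2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Aldous and A. Bandyopadhyay, A survey of max-type recursive distributional equations, \emph{Ann. Appl. Probab.} 15 (2005).
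\bibitem{CFVZ} F. Carreiro, A. Facchini, Y. Venema and F. Zanasi, The power of the weak, arXiv:1809.03896.
\bibitem{D} L. van den Dries, A generalization of the Tarski-Seidenberg theorem, and some nondefinability results, \emph{Bull. Amer. Math. Soc.} 15 (1986), 189--193.
\bibitem{DM} L. van den Dries and C. Miller, On the real exponential field with restricted analytic functions, \emph{Israel J. Math.} 85 (1994).
\bibitem{EJ} E. A. Emerson and C. S. Jutla, Tree automata, mu-calculus and determinacy, \emph{Proc. FOCS} (1991).
\bibitem{GMMS} T. Gogacz, H. Michalewski, M. Mio and M. Skrzypczak, Measure properties of regular sets of trees, \emph{Inform. and Comput.} 256 (2017).
\bibitem{HLPS} A. E. Holroyd, A. Levy, M. Podder and J. Spencer, Second order logic on random rooted trees, arXiv:1706.06192.
\bibitem{J} T. Johnson, Continuous phase transitions on Galton-Watson trees, arXiv:2007.13864.
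\bibitem{JPS} T. Johnson, M. Podder and F. Skerman, Random tree recursions: which fixed points correspond to tangible sets of trees?, arXiv:1808.03019.
\bibitem{JW} G. O. Jones and A. J. Wilkie, Locally polynomially bounded structures, \emph{Bull. Lond. Math. Soc.} 40 (2008).
\bibitem{MP} E. Mossel and Y. Peres, New coins from old: computing with unknown bias, \emph{Combinatorica} 25 (2005).
\bibitem{NPS} D. Niwi\'nski, P. Parys and M. Skrzypczak, On the computability of measures of regular sets of infinite trees, arXiv:2304.12158.
\bibitem{PSw} Y. Peres and A. Swan, Analyticity for rapidly determined properties of Poisson Galton-Watson trees, arXiv:1909.09121.
\bibitem{PS1} M. Podder and J. Spencer, First order probabilities for Galton-Watson trees, in \emph{A Journey Through Discrete Mathematics}, Springer, 2017, 711--734.
\bibitem{PS2} M. Podder and J. Spencer, Galton-Watson probability contraction, \emph{Electron. Commun. Probab.} 22 (2017), paper 20; arXiv:1512.07371.
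\bibitem{Th} W. Thomas, On chain logic, path logic, and first-order logic over infinite trees, \emph{Proc. LICS} (1987).
\bibitem{Wal} I. Walukiewicz, Monadic second-order logic on tree-like structures, \emph{Theoret. Comput. Sci.} 275 (2002).
\bibitem{Wil} A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, \emph{J. Amer. Math. Soc.} 9 (1996), 1051--1094.
\bibitem{Wo} A. R. Woods, Coloring rules for finite trees, and probabilities of monadic second order sentences, \emph{Random Structures Algorithms} 10 (1997).
\end{thebibliography}

\end{document}
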